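\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Exact multiplicity for the Gaussian Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Minkowski problem for the Gaussian measure, and for a general class of convex measures, with datum $\lambda\mu$. Here $\mu$ is any finite measure on the sphere which is not concentrated on a closed hemisphere. No symmetry, regularity or smallness is assumed. By truncation, comparison and variational arguments, we find a critical value $\lambda^*$ such that the problem has exactly two solutions for $\lambda<\lambda^*$, exactly one for $\lambda=\lambda^*$ and none for $\lambda>\lambda^*$. The two solutions are nested. The larger one contains every subsolution, and in the Gaussian case it has the origin in its interior. This answers the existence and uniqueness questions of Huang, Xi and Zhao.
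\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq2$, let $\Sp$ be the unit sphere of $\RR^N$, and let $\gamma$ be a probability measure on $\RR^N$ with a positive continuous density $w$. The model case is the Gaussian density $w(x)=(2\pi)^{-N/2}e^{-|x|^2/2}$. The weighted surface area measure of a convex body $K$ with Gauss map $\nu_K$ is
$$S_K(\omega)=\int_{\nu_K^{-1}(\omega)}w\,d\HH^{N-1}\quad\mbox{for Borel sets}\ \omega\subseteq\Sp .$$
Given a finite Borel measure $\mu$ on $\Sp$, we look for all convex bodies $K$ such that
\begin{equation}
S_K=\lambda\mu,\qquad \lambda>0.\tag{$P_\lambda$}\label{P}
\end{equation}

If $\mu$ has a density $f$, this is the weak form of the Monge--Amp\`ere equation
$$w(\nabla h+h\theta)\det(\nabla^2h+hI)=\lambda f\quad\mbox{on}\ \Sp$$
for the support function $h$ of $K$. The two factors compete: when the body expands, the determinant grows and the weight decays. For the Gaussian measure and a centered ball of radius $r$, their product is a multiple of $r^{N-1}e^{-r^2/2}$, which takes a given positive value twice, once or never. We prove that the same picture holds for every $\mu$ which is not concentrated on a closed hemisphere. More precisely, there is $\lambda^*>0$ such that \eqref{P} has
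\begin{itemize}
\item exactly two solutions, one contained in the other, if $0<\lambda<\lambda^*$;
\item exactly one solution if $\lambda=\lambda^*$;
\item no solution, and no subsolution, if $\lambda>\lambda^*$.
\end{itemize}
We give a variational formula for $\lambda^*$, and we show that the larger solution depends continuously and monotonically on $\lambda$.

The Gaussian Minkowski problem was posed by Huang, Xi \& Zhao \cite{HXZ}. They asked which measures are of the form $S_K$ with $0\in{\rm int}\,K$, and to what extent $K$ is unique. They proved that at most one solution satisfies $\gamma(K)\geq1/2$, and that such a solution exists for even data of mass less than $1/\sqrt{2\pi}$. Feng, Liu \& Xu \cite{FLX} removed the evenness assumption. Some restriction on the mass is necessary, by a theorem of Ball \cite{Ball}. A second solution was obtained by degree theory, for small even data, by Chen, Hu, Liu \& Zhao \cite{CHLZ} and Feng, Hu \& Xu \cite{FHX}. Constant data were studied in \cite{CHLZ} and by Ivaki \& Milman \cite{IM}. For other weights we refer to Livshyts \cite{Liv} and Kryvonos \& Langharst \cite{KL}. We know of no earlier determination of the admissible range of $\lambda$, and of no earlier upper bound for the number of solutions with a general datum. The upper bound is the main point of this paper.

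Our starting point is the method of Papageorgiou, R\u adulescu \& Repov\v s \cite{PRR} for singular Dirichlet problems, which goes back in part to Ambrosetti, Brezis \& Cerami \cite{ABC}. There, solutions for other values of the parameter serve as barriers. Truncation at these barriers and comparison produce a local minimizer of the energy, and a second solution lies at a mountain pass. We carry this scheme over to convex bodies ordered by inclusion, and we add a converse: a local minimizer must contain every barrier. Hence there is at most one local minimizer. Since all the solutions lie on one curve, this gives their exact number.

Two further ingredients have known sources. The curve of solutions comes from constrained minimization and a Minkowski-type inequality, as in \cite{HXZ,FLX,KL}. The converse just mentioned is modeled on the theory of convex nonlinearities (Crandall \& Rabinowitz \cite{CR}), with Minkowski combinations in place of linear ones. Such combinations were used in a similar spirit for the Bernoulli problem by Cardaliaguet \& Tahraoui \cite{CT}.

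\section{Mathematical background and hypotheses}

A convex body is a compact convex subset of $\RR^N$ with nonempty interior. It need not contain the origin. We denote by $\KK$ the set of convex bodies, with the Hausdorff metric, by $B_R$ the closed centered ball of radius $R$, and by $|\mu|$ the total mass of $\mu$. For $K\in\KK$ and $\theta\in\Sp$, we set
$$h_K(\theta)=\max_{x\in K}x\cdot\theta,\qquad F(K,\theta)=\{x\in K:x\cdot\theta=h_K(\theta)\}.$$
Both $h_K(\theta)$ and the face $F(K,\theta)$ are linear with respect to Minkowski combinations. The Wulff shape of $g\in C(\Sp)$ is
$$[g]=\{x\in\RR^N:x\cdot\theta\leq g(\theta)\ \mbox{for all}\ \theta\in\Sp\}.$$
Thus $[h_K]=K$ and $h_{[g]}\leq g$. We use freely the Blaschke selection theorem and the continuity of $\gamma$ on compact convex sets; see Schneider \cite{Sch}.

The following facts hold for every positive continuous density.

\begin{prop}\label{facts}
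Let $K\in\KK$.
\begin{itemize}
\item[(a)] For $f\in C(\Sp)$, we have $\gamma([h_K+tf])=\gamma(K)+t\int_\Sp f\,dS_K+o(t)$ as $t\to0$.
\item[(b)] If $K_n\to K$ in $\KK$, then $S_{K_n}\to S_K$ weakly.
\item[(c)] Let $e\in\Sp$, let $K|e^\perp$ be the orthogonal projection of $K$ on $e^\perp$, and let $x_K(y)$ be the highest point of $K$, in the direction $e$, above $y\in K|e^\perp$. Then
$$\int_\Sp(\theta\cdot e)^+dS_K=\int_{K|e^\perp}w(x_K(y))\,dy.$$
\end{itemize}
\end{prop}

For (a), see \cite{HXZ} in the Gaussian case and \cite{KL} in general. The assumption $0\in{\rm int}\,K$ made there is removed by translating $K$ and $w$ together. Part (b) follows from the weak continuity of support measures \cite[Section 4.2]{Sch}, and (c) is the area formula.

We also need the Borell--Brascamp--Lieb inequality \cite{Bor,BL}. For $a,b,s>0$ and $t\in(0,1)$, let
$$M^t_s(a,b)=\big((1-t)a^{-1/s}+tb^{-1/s}\big)^{-s}.$$
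This mean is nondecreasing in $s$, and it is at least $\min\{a,b\}$.

\begin{theorem}\label{BBL}
Let $\beta>k$, and let $u,u_0,u_1\geq0$ be integrable functions on $\RR^k$ with positive integrals. If $u((1-t)x+ty)\geq M^t_\beta(u_0(x),u_1(y))$ whenever $u_0(x)u_1(y)>0$, then $\int u\geq M^t_{\beta-k}(\int u_0,\int u_1)$.
\end{theorem}

Our assumptions on the data are as follows.

\smallskip
$H(w)$: $w=W^{-\beta}$, where $\beta>N$, $W:\RR^N\to(0,+\infty)$ is strictly convex, and $\int_{\RR^N}w\,dx=1$.

\smallskip
$H(\mu)$: $\mu$ is a finite Borel measure on $\Sp$ and $c_\mu:=\min_{e\in\Sp}\int_\Sp(\theta\cdot e)^+d\mu>0$.

\begin{remark}
Hypothesis $H(\mu)$ says that $\mu$ is not concentrated on a closed hemisphere. By Proposition \ref{facts}(c), every $S_K$ satisfies it. So it is necessary for the solvability of \eqref{P}.
\end{remark}

{\sc Examples}: (a) Every probability density $e^{-V}$ with $V:\RR^N\to\RR$ strictly convex satisfies $H(w)$, with $W=e^{V/\beta}$. This covers the Gaussian density and the densities $ce^{-|x|^q}$, $q>1$.

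(b) The Cauchy densities $c(1+|x|^2)^{-\beta/2}$, $\beta>N$, satisfy $H(w)$.

\smallskip
Under $H(w)$, the sublevel sets of $W$ are convex and have finite volume, so they are bounded. Hence $W(x)\geq c(1+|x|)$ for some $c>0$. Convexity also gives $\HH^{N-1}(\partial K\cap B_r)\leq\HH^{N-1}(\partial B_r)$. Summing over dyadic shells, we find $C>0$ such that
\begin{equation}\label{tail}
|S_K|\leq C\quad\mbox{and}\quad\int_{\partial K\setminus B_R}w\,d\HH^{N-1}\leq CR^{N-1-\beta}\quad\mbox{for all}\ K\in\KK,\ R\geq1.
\end{equation}

Write $\Gamma_k(F)=\int_Fw\,d\HH^k$. Then $\Gamma_N=\gamma$ and $S_K(\{\theta\})=\Gamma_{N-1}(F(K,\theta))$.

\begin{lemma}\label{gain}
Assume $H(w)$. Let $k\in\{N-1,N\}$ and $t\in(0,1)$. Let $F_0,F_1\subseteq B_R$ be compact convex sets with $\Gamma_k(F_i)>0$, lying in parallel $k$-dimensional affine subspaces. Then
$$\Gamma_k((1-t)F_0+tF_1)\geq(1+\eta)M^t_{\beta-k}(\Gamma_k(F_0),\Gamma_k(F_1))$$
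holds with $\eta=0$. If ${\rm dist}(F_0,F_1)\geq\delta>0$, it holds with some $\eta>0$ which depends only on $w,t,R,\delta$.
\end{lemma}

\begin{proof}
The quotient $w((1-t)x+ty)/M^t_\beta(w(x),w(y))$ is continuous. By the strict convexity of $W$, it is at least $1$, and it exceeds $1$ when $x\neq y$. So it is at least some $1+\eta>1$ on the compact set $\{x,y\in B_R:|x-y|\geq\delta\}$. Identify the parallel subspaces with $\RR^k$, and apply Theorem \ref{BBL} to the restrictions of $w$ to $F_0$ and $F_1$ and the restriction of $w/(1+\eta)$ to $(1-t)F_0+tF_1$.
\end{proof}

\begin{lemma}\label{mid}
Assume $H(w)$. If $K,L\in\KK$, $K\neq L$ and $\gamma(K)=\gamma(L)$, then $\gamma(\frac12K+\frac12L)>\gamma(K)$.
\end{lemma}

\begin{proof}
We use a cut in the manner of Hadwiger and Ohmann. We may assume that $h_K(\theta)>h_L(\theta)$ for some $\theta$. Choose $a>h_L(\theta)$ so that the hyperplane $\{x\cdot\theta=a\}$ cuts $K$ into two convex bodies, $K'$ above it and $K''$ below it. Cut $L$ by a hyperplane $\{x\cdot\theta=b\}$ into an upper part $L'$ and a lower part $L''$, with $\gamma(L')=\gamma(K')$. Then $\gamma(L'')=\gamma(K'')$ and ${\rm dist}(K',L')>0$. Lemma \ref{gain} gives
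$$\gamma(\tfrac12K'+\tfrac12L')>\gamma(K'),\qquad\gamma(\tfrac12K''+\tfrac12L'')\geq\gamma(K'').$$
These two sets lie in $\frac12K+\frac12L$, on opposite sides of $\{x\cdot\theta=(a+b)/2\}$. It remains to add the inequalities.
\end{proof}

We call $L\in\KK$ a \emph{subsolution} of \eqref{P} if $S_L\geq\lambda\mu$. Our basic comparison principle is the following.

\begin{prop}\label{contact}
Let $K,L\in\KK$.
\begin{itemize}
\item[(a)] If $L\subseteq K$ and $h_L=h_K$ on a Borel set $\omega$, then $S_K(\omega)\geq S_L(\omega)$.
\item[(b)] If $K$ and $L$ are subsolutions of \eqref{P}, then so is ${\rm conv}(K\cup L)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) We have $F(L,\theta)\subseteq F(K,\theta)$ for $\theta\in\omega$. Hence $\nu_L^{-1}(\omega)\subseteq\nu_K^{-1}(\omega)$, up to an $\HH^{N-1}$-null set.

(b) The support function of the convex hull is $\max\{h_K,h_L\}$. Apply (a) on the Borel subsets of $\{h_K\geq h_L\}$ and on those of $\{h_K<h_L\}$.
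\end{proof}

The energy of \eqref{P} is
$$J_\lambda(K)=\lambda E(K)-\gamma(K),\quad\mbox{where}\ E(K)=\int_\Sp h_K\,d\mu .$$
If $x,z\in K$, then $h_K(\theta)\geq z\cdot\theta+((x-z)\cdot\theta)^+$. Therefore
\begin{equation}\label{coer}
E(K)\geq c_\mu\max_{x\in K}|x-z|-|z||\mu|\quad\mbox{for all}\ z\in K.
\end{equation}
Finally, we set
\begin{equation}\label{m}
m(v)=\inf\{E(K):K\in\KK,\ \gamma(K)\geq v\}\quad\mbox{for}\ 0<v<1,
\end{equation}
$$\mathcal L=\{\lambda>0:\eqref{P}\ \mbox{has a solution}\},\qquad\lambda^*=\sup\mathcal L.$$

We can now state our main result.

\begin{theorem}\label{main}
If $H(w)$ and $H(\mu)$ hold, then $0<\lambda^*<+\infty$,
\begin{equation}\label{formula}
\frac1{\lambda^*}=\inf_{0<a<b<1}\frac{m(b)-m(a)}{b-a},
\end{equation}
and the following assertions are true.
\begin{itemize}
\item[(a)] If $0<\lambda<\lambda^*$, then \eqref{P} has exactly two solutions $K^-_\lambda\subsetneq K^+_\lambda$.
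\item[(b)] If $\lambda=\lambda^*$, then \eqref{P} has exactly one solution $K^-_{\lambda^*}=K^+_{\lambda^*}$.
\item[(c)] If $\lambda>\lambda^*$, then \eqref{P} has no subsolution, and in particular no solution.
\item[(d)] For $0<\lambda\leq\lambda^*$, the body $K_\lambda^+$ contains every subsolution of \eqref{P}. The maps $\lambda\mapsto K_\lambda^\pm$ are continuous, and $K^+_{\lambda'}\subseteq{\rm int}\,K^+_\lambda$ if $\lambda<\lambda'\leq\lambda^*$. As $\lambda\to0^+$, we have $\gamma(K_\lambda^-)\to0$ and $\gamma(K^+_\lambda)\to1$.
\item[(e)] If $w$ is the Gaussian density, then $0\in{\rm int}\,K_\lambda^+$ for all $\lambda\in(0,\lambda^*]$.
\end{itemize}
\end{theorem}

Taking $\lambda=1$, we obtain the answer to the questions of \cite{HXZ}.

\begin{corollary}
Let $w$ be the Gaussian density and let $\mu$ be a finite Borel measure on $\Sp$. The following are equivalent:
\begin{itemize}
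\item[(i)] $\mu=S_K$ for some $K\in\KK$ with $0\in{\rm int}\,K$;
\item[(ii)] $H(\mu)$ holds and $\mu\leq S_L$ for some $L\in\KK$;
\item[(iii)] $H(\mu)$ holds and the infimum in \eqref{formula} is at most $1$.
\end{itemize}
If this infimum equals $1$, then exactly one convex body has Gaussian surface area measure $\mu$. If it is less than $1$, then exactly two do, and they are nested.
\end{corollary}

\section{Existence and exact multiplicity}

We begin by arranging all the solutions, for all values of $\lambda$, on a single curve.

\begin{prop}\label{curve}
If $H(w)$ and $H(\mu)$ hold and $v\in(0,1)$, then \eqref{m} has a unique minimizer $K(v)$. It satisfies
$$\gamma(K(v))=v\quad\mbox{and}\quad S_{K(v)}=\Lambda(v)\mu\ \mbox{for some}\ \Lambda(v)>0.$$
Conversely, if $K$ solves \eqref{P} and $v=\gamma(K)$, then $K=K(v)$ and $\lambda=\Lambda(v)$.
\end{prop}

\begin{proof}
Choose $R$ with $\gamma(B_R)>\max\{v,1-v\}$. Then $B_R$ is admissible in \eqref{m}, and every admissible body meets $B_R$. By \eqref{coer}, minimizing sequences are bounded. So a minimizer $K$ exists; it has interior points because $\gamma(K)\geq v$.

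If $\gamma(K)>v$, then $[h_K-\varepsilon]$ is admissible for small $\varepsilon>0$, and $E([h_K-\varepsilon])\leq E(K)-\varepsilon|\mu|$. This is impossible, so every minimizer has measure $v$. If there were two minimizers, then by Lemma \ref{mid} their midpoint would be a minimizer of measure greater than $v$. This proves uniqueness.

Let $f\in C(\Sp)$ with $\int f\,dS_K>0$. By Proposition \ref{facts}(a), $[h_K+tf]$ is admissible for small $t>0$. Hence
$$E(K)\leq E([h_K+tf])\leq E(K)+t\int_\Sp f\,d\mu,$$
and so $\int f\,d\mu\geq0$. Applying this to $\pm f+\varepsilon$, we see that $\int f\,dS_K=0$ implies $\int f\,d\mu=0$. Thus $S_K$ and $\mu$ are proportional.

Conversely, let $S_K=\lambda\mu$, $v=\gamma(K)$ and $L=K(v)$. Lemma \ref{gain} gives $\gamma((1-t)K+tL)\geq\gamma(K)$ for $t\in(0,1)$. Differentiating at $t=0$, we get
$$0\leq\int_\Sp(h_L-h_K)\,dS_K=\lambda\,(E(L)-E(K)).$$
So $K$ is a minimizer, and $K=L$.
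\end{proof}

When the datum varies, we write $K(\mu,v)$ and $\Lambda(\mu,v)$.

\begin{prop}\label{stab}
Assume $H(w)$ and $H(\mu)$.
\begin{itemize}
\item[(a)] If $\mu_n\to\mu$ weakly and $v_n\to v\in(0,1)$, then $H(\mu_n)$ holds for large $n$, and $K(\mu_n,v_n)\to K(\mu,v)$, $\Lambda(\mu_n,v_n)\to\Lambda(\mu,v)$.
\item[(b)] We have $m\in C^1(0,1)$ and $m'=1/\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The functions $\theta\mapsto(\theta\cdot e)^+$ are equicontinuous, so $c_{\mu_n}\to c_\mu$. Comparing with a fixed large ball and using \eqref{coer}, we see that the bodies $K_n=K(\mu_n,v_n)$ are uniformly bounded. Let $K$ be the limit of a subsequence. Then $\gamma(K)=v$, so $K\in\KK$. By Proposition \ref{facts}(b), along this subsequence,
$$\Lambda(\mu_n,v_n)=\frac{|S_{K_n}|}{|\mu_n|}\to\lambda:=\frac{|S_K|}{|\mu|},\quad\mbox{and}\quad S_K=\lambda\mu.$$
Proposition \ref{curve} identifies $K$ and $\lambda$. Hence the whole sequence converges.

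(b) By (a), $m$ and $\Lambda$ are continuous. Let $K=K(v)$ and $\varepsilon>0$. For small $s$ of either sign, put $t=s/|S_K|+\varepsilon|s|$. Proposition \ref{facts}(a) gives $\gamma([h_K+t])\geq v+s$, and so
$$m(v+s)\leq m(v)+t|\mu|=m(v)+\frac s{\Lambda(v)}+\varepsilon|\mu||s|.$$
Thus the continuous function $g(v)=m(v)-\int_{1/2}^v\Lambda(s)^{-1}ds$ satisfies $g(v+s)\leq g(v)+o(|s|)$ at every point. Taking $s>0$ shows that $g$ is nonincreasing, and taking $s<0$ shows that it is nondecreasing. So $g$ is constant.
\end{proof}

\begin{prop}\label{ends}
If $H(w)$ and $H(\mu)$ hold, then $\Lambda(v)\to0$ as $v\to0^+$ and as $v\to1^-$. Consequently, $\lambda^*=\max\Lambda<+\infty$, $\mathcal L=(0,\lambda^*]$, and \eqref{formula} holds.
\end{prop}

\begin{proof}
Fix $R\geq1$. A convex body which does not contain $B_R$ in its interior lies in a half-space $\{x\cdot e\leq R\}$. The measures of these half-spaces are bounded away from $1$. Hence $B_R\subseteq{\rm int}\,K(v)$ for $v$ close to $1$, and \eqref{tail} gives $\Lambda(v)|\mu|\leq CR^{N-1-\beta}$. Since $R$ is arbitrary, $\Lambda(v)\to0$ as $v\to1^-$.

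Suppose that $v_n\to0$ and $\Lambda(v_n)\geq\lambda>0$. Let $K_n=K(v_n)$. Since $|S_{K_n}|\geq\lambda|\mu|$, estimate \eqref{tail} shows that all the $K_n$ meet a fixed ball. Also, $E(K_n)\leq m(1/2)$ for large $n$. By \eqref{coer}, a subsequence converges to a compact convex set $K$. As $\gamma(K)=0$, this set lies in a hyperplane. Let $e\in\Sp$ be parallel to the hyperplane. Then $\HH^{N-1}(K|e^\perp)=0$, and Proposition \ref{facts}(c) yields
$$\lambda c_\mu\leq\int_\Sp(\theta\cdot e)^+dS_{K_n}\leq\|w\|_\infty\HH^{N-1}(K_n|e^\perp)\to0,$$
a contradiction.

By Proposition \ref{curve}, $\mathcal L$ is the range of $\Lambda$. The remaining assertions follow from Proposition \ref{stab}.
\end{proof}

We now turn to the order structure. First we truncate the problem at a subsolution.

\begin{prop}\label{trunc}
If $H(w)$ and $H(\mu)$ hold and $L$ is a subsolution of \eqref{P}, then \eqref{P} has a solution which contains $L$. In particular, $\lambda\leq\lambda^*$.
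\end{prop}

\begin{proof}
By \eqref{coer} and the bound $\gamma\leq1$, the functional $J_\lambda$ attains its minimum on $\{K\in\KK:K\supseteq L\}$ at some $K$. Let $f\in C(\Sp)$ satisfy $h_K+tf\geq h_L$ for all small $t>0$. Then $[h_K+tf]\supseteq L$, and
$$0\leq J_\lambda([h_K+tf])-J_\lambda(K)\leq t\Big(\lambda\int_\Sp f\,d\mu-\int_\Sp f\,dS_K\Big)+o(t).$$
Every $f\geq0$ is allowed, so $S_K\leq\lambda\mu$. Every $f$ with compact support in the open set $U=\{h_K>h_L\}$ is allowed too, so $S_K=\lambda\mu$ on $U$. On $\Sp\setminus U$, Proposition \ref{contact}(a) gives $S_K\geq S_L\geq\lambda\mu$. Hence $S_K=\lambda\mu$.
\end{proof}

The next result implies that the set of subsolutions is convex, in a strict sense. For atomic data this is a statement about faces. The general case is reduced to the atomic one by solving auxiliary Minkowski problems.

\begin{prop}\label{convex}
Assume $H(w)$ and $H(\mu)$. For $i=0,1$, let $K_i\in\KK$ and let $f_i\in C(\Sp)$ be positive, with $f_iS_{K_i}\geq\mu$. Fix $t\in(0,1)$, and set $K_t=(1-t)K_0+tK_1$ and $f_t=(1-t)f_0+tf_1$. Then
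$$f_tS_{K_t}\geq\mu.$$
Moreover, for every $\delta>0$ there is $\eta>0$ such that
$$f_tS_{K_t}\geq(1+\eta)\mu\quad\mbox{on}\ U_\delta=\{|h_{K_1}-h_{K_0}|>\delta\}.$$
\end{prop}

\begin{proof}
For each $n$, partition $\Sp$ into finitely many nonempty Borel sets $\omega_{n,j}$ of diameter at most $1/n$, and choose $\theta_{n,j}\in\omega_{n,j}$. For a finite measure $\sigma$ on $\Sp$, let
$$\sigma^{(n)}=\sum_j\sigma(\omega_{n,j})\delta_{\theta_{n,j}}.$$
Then $\sigma^{(n)}\to\sigma$ weakly. By Proposition \ref{curve}, applied with datum $S_{K_i}$, we have $K(S_{K_i},\gamma(K_i))=K_i$ and $\Lambda(S_{K_i},\gamma(K_i))=1$. So, by Proposition \ref{stab}(a), the bodies $P_{i,n}=K(S_{K_i}^{(n)},\gamma(K_i))$ are defined for large $n$, and
$$P_{i,n}\to K_i,\qquad S_{P_{i,n}}=a_{i,n}S^{(n)}_{K_i}\quad\mbox{with}\ a_{i,n}\to1.$$
Since $f_iS_{K_i}\geq\mu$ and $\log f_i$ is uniformly continuous, there are positive numbers $b_n\to1$ such that $f_iS_{P_{i,n}}\geq b_n\mu^{(n)}$ for $i=0,1$.

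Let $P_n=(1-t)P_{0,n}+tP_{1,n}$. Let $\theta$ be an atom of $\mu^{(n)}$, of mass $\alpha>0$. The faces $F_i=F(P_{i,n},\theta)$ satisfy
$$\Gamma_{N-1}(F_i)\geq\frac{b_n\alpha}{f_i(\theta)},\qquad F(P_n,\theta)=(1-t)F_0+tF_1.$$
We apply Lemma \ref{gain} with $k=N-1$. Since $\beta-N+1>1$, we obtain
\begin{equation}\label{atom}
S_{P_n}(\{\theta\})\geq M^t_1\Big(\frac{b_n\alpha}{f_0(\theta)},\frac{b_n\alpha}{f_1(\theta)}\Big)=\frac{b_n\alpha}{f_t(\theta)}.
\end{equation}
For large $n$ and all $\theta\in U_\delta$, we have
$${\rm dist}(F_0,F_1)\geq|h_{P_{1,n}}(\theta)-h_{P_{0,n}}(\theta)|\geq\delta/2.$$
All the bodies lie in a fixed ball. So for these $\theta$ the lower bound in \eqref{atom} improves by a factor $1+\eta$, with $\eta>0$ independent of $n$ and $\theta$.

Thus $f_tS_{P_n}\geq b_n\mu^{(n)}$ on $\Sp$, and $f_tS_{P_n}\geq(1+\eta)b_n\mu^{(n)}$ on the open set $U_\delta$. Test these inequalities with nonnegative continuous functions, compactly supported in $U_\delta$ in the second case. Since $P_n\to K_t$, Proposition \ref{facts}(b) allows us to pass to the limit.
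\end{proof}

We can now show that a solution which minimizes the energy among nearby larger bodies contains every barrier.

\begin{prop}\label{key}
Assume $H(w)$ and $H(\mu)$. Let $c\in(0,1)$ and $\lambda=\Lambda(c)$, and suppose that $\Lambda\leq\lambda$ on $[c,d]$ for some $d\in(c,1)$. Then
\begin{equation}\label{outward}
J_\lambda(A)\geq J_\lambda(K(c))\quad\mbox{for all}\ A\in\KK\ \mbox{with}\ c\leq\gamma(A)\leq d,
\end{equation}
and $K(c)$ contains every subsolution of \eqref{P}.
\end{prop}

\begin{proof}
Let $K=K(c)$ and $j_\lambda(v)=\lambda m(v)-v$. By Proposition \ref{stab}(b), $j_\lambda'=\lambda/\Lambda-1\geq0$ on $[c,d]$. For $A$ as in \eqref{outward}, it follows that
$$J_\lambda(A)\geq j_\lambda(\gamma(A))\geq j_\lambda(c)=J_\lambda(K).$$

Suppose that some subsolution $L$ is not contained in $K$. By Proposition \ref{contact}(b), $A_1={\rm conv}(K\cup L)$ is a subsolution, and $A_1\supsetneq K$. Let $\xi=h_{A_1}-h_K\geq0$. Since $K$ is the only minimizer for $m(c)$, we have $\int\xi\,d\mu=E(A_1)-E(K)>0$. Hence $\mu(\{\xi>\delta\})>0$ for some $\delta>0$.

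Let $A_t=(1-t)K+tA_1$, so that $h_{A_t}=h_K+t\xi$. We use Proposition \ref{facts}(a), and then Proposition \ref{convex} with $f_0=f_1=1/\lambda$. For each $t\in(0,1)$, there is $\eta>0$ such that
$$\frac d{dt}J_\lambda(A_t)=\lambda\int_\Sp\xi\,d\mu-\int_\Sp\xi\,dS_{A_t}\leq-\lambda\eta\delta\,\mu(\{\xi>\delta\})<0.$$
Therefore $J_\lambda(A_t)<J_\lambda(K)$ for all $t\in(0,1)$. But $c\leq\gamma(A_t)\leq d$ for small $t$, which contradicts \eqref{outward}.
\end{proof}

\begin{prop}\label{unimodal}
If $H(w)$ and $H(\mu)$ hold, then there is $v^*\in(0,1)$ such that $\Lambda$ is strictly increasing on $(0,v^*]$ and strictly decreasing on $[v^*,1)$.
\end{prop}

\begin{proof}
We first observe that
\begin{equation}\label{star}
\Lambda\leq\Lambda(c)\ \mbox{on}\ [c,d]\ \mbox{for some}\ d>c\quad\Longrightarrow\quad\Lambda(v)<\Lambda(c)\ \mbox{for all}\ v>c.
\end{equation}
Indeed, if $\Lambda(v)\geq\Lambda(c)$, then $K(v)$ is a subsolution for the parameter $\Lambda(c)$. Proposition \ref{key} gives $K(v)\subseteq K(c)$, and so $v\leq c$.

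Let $v^*$ be a maximum point of $\Lambda$. Suppose that $a<b\leq v^*$ and $\Lambda(a)\geq\Lambda(b)$. Then the maximum of $\Lambda$ on $[a,b]$ is attained at some $c<b$. By \eqref{star}, $\Lambda(v^*)<\Lambda(c)$, which is absurd. So $\Lambda$ is strictly increasing on $(0,v^*]$.

Suppose next that $v^*\leq a<b$ and $\Lambda(a)<\Lambda(b)$. Let $c$ be the largest point of $[v^*,a]$ at which $\Lambda(c)=\Lambda(b)$. Then $c<a$ and $\Lambda\leq\Lambda(c)$ on $[c,a]$. By \eqref{star}, $\Lambda(b)<\Lambda(c)$, again a contradiction. Hence $\Lambda$ is nonincreasing on $[v^*,1)$. Now \eqref{star} applies at every $c\geq v^*$, and it shows that the decrease is strict.
\end{proof}

By Propositions \ref{ends} and \ref{unimodal}, the equation $\Lambda(v)=\lambda$ has exactly two roots $v^-_\lambda<v^*<v^+_\lambda$ if $0<\lambda<\lambda^*$. If $\lambda=\lambda^*$, its only root is $v^\pm_{\lambda^*}=v^*$. By Proposition \ref{curve}, the solutions of \eqref{P} are precisely
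$$K^\pm_\lambda=K(v_\lambda^\pm).$$
Proposition \ref{key} applies with $c=v^+_\lambda$ and gives $K^-_\lambda\subseteq K^+_\lambda$. Together with Proposition \ref{trunc}, this proves parts (a), (b) and (c) of Theorem \ref{main}.

\begin{remark}
For $\lambda<\lambda^*$, the function $j_\lambda$ increases on $(0,v_\lambda^-]$, decreases on $[v^-_\lambda,v^+_\lambda]$, and increases on $[v^+_\lambda,1)$. Since $J_\lambda(A)\geq j_\lambda(\gamma(A))$, the body $K^+_\lambda$ is a local minimizer of $J_\lambda$. The body $K^-_\lambda$ realizes the mountain pass level between $K^+_\lambda$ and any $K(v)$ with $v<v^-_\lambda$.
\end{remark}

\section{The maximal solution}

This section contains the proofs of parts (d) and (e) of Theorem \ref{main}.

\begin{prop}
If $H(w)$ and $H(\mu)$ hold, then the assertions of Theorem \ref{main}(d) are true.
\end{prop}

\begin{proof}
By Proposition \ref{key}, $K^+_\lambda$ contains every subsolution. The maps $\lambda\mapsto v_\lambda^\pm$ are the inverses of the two monotone branches of $\Lambda$. So they are continuous, and $v^-_\lambda\to0$, $v^+_\lambda\to1$ as $\lambda\to0^+$. The continuity of $\lambda\mapsto K^\pm_\lambda$ follows from Proposition \ref{stab}(a).

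Let $\lambda<\lambda'\leq\lambda^*$ and $L=K^+_{\lambda'}$. There is $\delta>0$ such that $w(x+z)\geq(\lambda/\lambda')w(x)$ for all $x\in L$ and $z\in B_\delta$. For these $z$, we have $S_{L+z}\geq(\lambda/\lambda')S_L=\lambda\mu$, and so $L+z\subseteq K^+_\lambda$. Hence $L+B_\delta\subseteq K^+_\lambda$.
\end{proof}

\begin{prop}
If $w$ is the Gaussian density, $H(\mu)$ holds and $0<\lambda\leq\lambda^*$, then $0\in{\rm int}\,K^+_\lambda$.
\end{prop}

\begin{proof}
Let $K=K^+_\lambda$. Since $\Lambda\leq\lambda$ on $[v_\lambda^+,1)$, inequality \eqref{outward} gives
\begin{equation}\label{allout}
J_\lambda(A)\geq J_\lambda(K)\quad\mbox{for all}\ A\in\KK\ \mbox{with}\ A\supseteq K.
\end{equation}
Suppose that $0\notin{\rm int}\,K$. After a rotation, $K\subseteq\{x_N\leq0\}$. Let $D\subseteq\RR^{N-1}$ be the projection of $K$, and let $g(y)=\max\{s:(y,s)\in K\}\leq0$ for $y\in D$. Denote by $\sigma$ the standard Gaussian measure on $\RR^{N-1}$, by $\varphi$ the standard Gaussian density on $\RR$, and by $I$ the segment $[0,e_N]$.

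The support function of $I$ is $\theta_N^+$. By Proposition \ref{facts}(c),
\begin{equation}\label{seg}
\lambda\int_\Sp\theta_N^+\,d\mu=\int_D\varphi(g)\,d\sigma .
\end{equation}
Using \eqref{seg} and $\varphi'(g)=|g|\varphi(g)$, we find
\begin{align*}
J_\lambda(K+\varepsilon I)-J_\lambda(K)&=\int_D\int_0^\varepsilon\big(\varphi(g)-\varphi(g+s)\big)\,ds\,d\sigma\\
&=-\frac{\varepsilon^2}2\int_D|g|\varphi(g)\,d\sigma+O(\varepsilon^3).
\end{align*}
By \eqref{allout}, $g=0$ almost everywhere. Since $K$ is closed, $D\times\{0\}\subseteq K$.

Fix $z\in D\times\{0\}$. For small $\delta>0$, let $K^\delta=z+(1+\delta)(K-z)\supseteq K$. This body lies in $\{x_N\leq0\}$ and contains $D^\delta\times\{0\}$, where $D^\delta$ is its projection. We have $\sigma(D^\delta)\geq\sigma(D)+c\delta$ for some $c>0$. A change of variables shows that $\delta\mapsto J_\lambda(K^\delta)$ is smooth. Its derivative at $0$ vanishes, because $S_K=\lambda\mu$. Hence $J_\lambda(K^\delta)\leq J_\lambda(K)+C\delta^2$. Using \eqref{seg} again, we obtain
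\begin{align*}
J_\lambda(K^\delta+\varepsilon I)&=J_\lambda(K^\delta)+\varepsilon\varphi(0)\sigma(D)-\sigma(D^\delta)\int_0^\varepsilon\varphi(s)\,ds\\
&\leq J_\lambda(K)+C\delta^2-c\varphi(0)\varepsilon\delta+C\varepsilon^3 .
\end{align*}
For $\delta=\varepsilon^{3/2}$ and small $\varepsilon>0$, this contradicts \eqref{allout}.
\end{proof}

All the parts of Theorem \ref{main} have now been established.

\begin{remark}
Let $w$ be the Gaussian density. The Gaussian isoperimetric inequality states that $|S_K|\geq\varphi(\Phi^{-1}(\gamma(K)))$, where $\Phi$ is the normal distribution function. Taking $K=K(1/2)$ gives $\lambda^*|\mu|\geq1/\sqrt{2\pi}$. So every measure which satisfies $H(\mu)$ and $|\mu|<1/\sqrt{2\pi}$ comes from exactly two convex bodies.

If $\mu$ is even, both solutions are origin-symmetric, by the uniqueness of $K(v)$. On the other hand, if $b=\int\theta\,d\mu\neq0$, then $0\notin K^-_\lambda$ for small $\lambda$. Otherwise, $0\in K(v_n)$ for some sequence $v_n\to0$, and these bodies are bounded by \eqref{coer}. The divergence theorem gives
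$$\Lambda(v_n)|b|=\Big|\int_{K(v_n)}x\,d\gamma\Big|\leq Cv_n,$$
whereas the isoperimetric inequality gives $\Lambda(v_n)/v_n\to+\infty$. This is why we count solutions in the whole of $\KK$.
\end{remark}

\section{The even $L_p$ problem}

Let $w$ be the Gaussian density and let $0\leq p<1$. Our argument also applies to the $L_p$ Gaussian Minkowski problem
\begin{equation}\label{Lp}
h_K^{1-p}S_K=\lambda\mu,\qquad K=-K,
\end{equation}
provided that the logarithmic Brunn--Minkowski inequality is available in the following form.

\smallskip
$H(\log)$: for every even log-concave measure $\sigma$ on $\RR^N$, all origin-symmetric $K,L\in\KK$ and all $t\in(0,1)$, we have $\sigma([h_K^{1-t}h_L^t])\geq\sigma(K)^{1-t}\sigma(L)^t$.

\smallskip
This is a theorem for $N=2$, by B\"or\"oczky, Lutwak, Yang \& Zhang \cite{BLYZ} and Saroglou \cite{Sar}. A proof for all $N$ is announced in the preprint \cite{OAI}. We keep it as a hypothesis. It is not used in the preceding sections.

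\begin{theorem}
If $H(\log)$ and $H(\mu)$ hold and $\mu$ is even, then there is $\lambda_p^*\in(0,+\infty)$ such that \eqref{Lp} has exactly two solutions for $0<\lambda<\lambda^*_p$, exactly one for $\lambda=\lambda^*_p$, and none for $\lambda>\lambda^*_p$. The two solutions are nested.
\end{theorem}

\begin{proof}
Let $\psi(s)=s^p/p$ if $p>0$, and $\psi(s)=\log s$ if $p=0$. Then $s\mapsto\psi(e^s)$ is increasing and convex. We replace $E$ by $E_p(K)=\int\psi(h_K)\,d\mu$, and we use only origin-symmetric bodies and even test functions. Let $m_p$ be the corresponding infimum \eqref{m}.

\emph{The curve of solutions.} If $\gamma(K)\geq v$, then $K\supseteq B_r$ for some $r=r(v)>0$. By $H(\mu)$, there is $c>0$ such that $\mu(\{|\theta\cdot e|\geq c\})\geq c$ for all $e\in\Sp$. With $R=\max_K|x|$, it follows that
$$E_p(K)\geq\psi(r)|\mu|+c\big(\psi(\max\{r,cR\})-\psi(r)\big).$$
So minimizers exist, and they are locally uniformly bounded with respect to $v$. We also have
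\begin{equation}\label{Ep}
E_p([h_K+tf])\leq E_p(K)+t\int_\Sp fh_K^{p-1}d\mu+o(t).
\end{equation}
As in Proposition \ref{curve}, every minimizer therefore has measure $v$ and solves \eqref{Lp} for some $\lambda>0$.

Let $K,L$ be minimizers and let $M=[\sqrt{h_Kh_L}]$. Then $E_p(M)\leq m_p(v)$, and $\gamma(M)\geq v$ by $H(\log)$. So $M$ is a minimizer and $\gamma(M)=v$. For even $\phi\in C_c^\infty(\RR^N)$ and small $|s|$, the measure $\sigma_s=e^{s\phi}\gamma$ is even and log-concave. The function $\sigma_s(M)^2-\sigma_s(K)\sigma_s(L)$ is thus nonnegative, and it vanishes at $s=0$. Differentiating there, we get
$$\int_{\RR^N}\phi\,(2\chi_M-\chi_K-\chi_L)\,d\gamma=0.$$
Hence $2\chi_M=\chi_K+\chi_L$ almost everywhere, and $K=L$.

Conversely, let $K$ solve \eqref{Lp} and let $\gamma(L)\geq\gamma(K)$. Then $\gamma([h_K^{1-t}h_L^t])\geq\gamma(K)$. Uniformly on $\Sp$, we have $h_K^{1-t}h_L^t=h_K+th_K\log(h_L/h_K)+O(t^2)$. So Proposition \ref{facts}(a) and the monotonicity of Wulff shapes give
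$$0\leq\int_\Sp h_K\log\frac{h_L}{h_K}\,dS_K=\lambda\int_\Sp h_K^p\log\frac{h_L}{h_K}\,d\mu\leq\lambda\,(E_p(L)-E_p(K)).$$
Thus the solutions are exactly the minimizers $K_p(v)$, with parameters $\Lambda_p(v)$. The proof of Proposition \ref{stab}, with $\mu$ fixed and with \eqref{Ep} for $f=1$, shows that these depend continuously on $v$ and that $m_p'=1/\Lambda_p$.

\emph{The ends of the curve.} For $K=K_p(v)$, H\"older's inequality and the divergence theorem give
$$\Lambda_p(v)|\mu|\leq|S_K|^p\Big(\int_\Sp h_K\,dS_K\Big)^{1-p}=|S_K|^p\Big(\int_K(N-|x|^2)\,d\gamma\Big)^{1-p}.$$
Since $\int_{\RR^N}(N-|x|^2)\,d\gamma=0$, estimate \eqref{tail} shows that $\Lambda_p(v)\to0$ as $v\to0^+$ and as $v\to1^-$.

\emph{Comparison.} Call $L$ a subsolution if $h_L^{1-p}S_L\geq\lambda\mu$. By Proposition \ref{contact}(a), the convex hull of two subsolutions is a subsolution. Apply Proposition \ref{convex} with $f_i=h_{K_i}^{1-p}/\lambda$. The concavity of $s\mapsto s^{1-p}$ gives $f_t\leq h_{K_t}^{1-p}/\lambda$. So, in the notation of the proof of Proposition \ref{key},
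$$\frac d{dt}\big(\lambda E_p(A_t)-\gamma(A_t)\big)=\int_\Sp\xi h_{A_t}^{p-1}\big(\lambda\,d\mu-h_{A_t}^{1-p}dS_{A_t}\big)<0.$$
The rest of the proofs of Propositions \ref{key} and \ref{unimodal} is unchanged. The theorem follows, with $\lambda_p^*=\max\Lambda_p$.
\end{proof}

\end{document}
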